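\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\rist}{R}
\DeclareMathOperator{\com}{Com}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp commutator lemma for confined subsets]{A sharp commutator lemma for confined subsets and applications to micro-supported groups}
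\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $A$ of a group is confined if some finite set of non-trivial elements meets all its conjugates. Le Boudec and Matte Bon proved that a confined subgroup of a group of homeomorphisms of a Hausdorff space contains the derived subgroup of the rigid stabilizer of a non-empty open set. We prove that for an arbitrary confined subset $A$, all the commutators of such a rigid stabilizer lie in $AA^{-1}AA^{-1}$. With six factors instead of four, the open set can be located in advance, near prescribed points. Both constants are optimal.

We give two applications: 1) a structure theorem for generic members of uniformly recurrent subgroups in countable groups of homeomorphisms of Polish spaces; 2) for every finitely generated micro-supported group, the defining action has the smallest growth among all faithful actions.
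\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. We call a subset $A\subset G$ \textbf{confined} if there is a finite set $P$ of non-trivial elements of $G$ that meets every conjugate of $A$. We then say that $P$ is \textbf{confining} for $A$. For a subgroup this is the usual notion: its conjugates stay away from $\{1\}$ in the compact space $\sub(G)$ of subgroups of $G$. Non-trivial normal subgroups are confined. So are the non-trivial members of a \textbf{uniformly recurrent subgroup} (URS), that is, of a minimal non-empty closed invariant subset of $\sub(G)$ \cite{GW}. The simplest confined subsets that are not subgroups are the non-trivial conjugacy classes.

Suppose that $G$ is a group of homeomorphisms of a Hausdorff space $X$. The elements of $G$ that fix all points outside a set $U$ form its \textbf{rigid stabilizer} $\rist_G(U)$. The group $G$ is \textbf{micro-supported} if no non-empty open set has trivial rigid stabilizer. We write
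\[ \com_G(U)=\{[a,b] : a,b\in \rist_G(U)\}, \]
so that $\com_G(U)$ generates the derived subgroup $\rist_G(U)'$. By a classical computation going back to Higman \cite{Hig}, if $f(U)\cap U=\varnothing$ then every element of $\com_G(U)$ is a product of four conjugates of $f^{\pm1}$. This fact has a qualitative use, namely that each non-trivial normal subgroup contains some $\rist_G(U)'$. It also has a quantitative use: the number four is the constant in the displacement energy inequality for conjugation-invariant norms \cite{EP,BIP}.

Le Boudec and Matte Bon extended the qualitative statement to confined subgroups: every confined subgroup of $G$ contains $\rist_G(U)'$ for some non-empty open set $U$ \cite[Theorem 1.1]{LBMB}. Earlier versions required proximality assumptions on the action \cite{LBMB18,MB}. Our first result is that the quantitative statement also extends, with the same constant, and with no algebraic assumption on the confined set.

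\begin{thm}\label{t-four}
Let $G$ be a group of homeomorphisms of a Hausdorff space $X$, and let $A$ be a confined subset of $G$. Then there is a non-empty open set $U\subset X$ such that
\[ \com_G(U)\subset AA^{-1}AA^{-1}. \]
\end{thm}

When $A$ is a subgroup this is the theorem of \cite{LBMB}, which is not used in our proof. When $A$ is a conjugacy class it is the classical statement. The theorem also applies to approximate subgroups, and to balls for length functions that are not conjugation-invariant (Corollary \ref{c-metric}). Fewer than four factors do not suffice (Example \ref{e-four}).

In \cite[Theorem 1.1]{LBMB} the open set is found after the subgroup is given. Our second result chooses it beforehand, from the confining set alone, and prescribes its position. Call a point $x$ \textbf{locally moved} if $\rist_G(V)$ moves $x$ for every neighbourhood $V$ of $x$.

\begin{thm}\label{t-local}
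Let $G$ be a micro-supported group of homeomorphisms of a Hausdorff space $X$. Let $P\subset G$ and $Z\subset X$ be finite sets such that each element of $P$ moves some point of $Z$, and let $O_z$ be an open neighbourhood of $z$ for each $z\in Z$. Then there are non-empty open sets $U_z\subset O_z$, with $z\in U_z$ whenever $z$ is locally moved, such that:
\begin{enumerate}[label=\roman*)]
\item every subgroup for which $P$ is confining contains $\rist_G(U_z)'$ for some $z\in Z$;
\item more generally, if $P$ is confining for a subset $A$, then $\com_G(U_z)\subset (A^{-1}A)^3$ for some $z\in Z$.
\end{enumerate}
\end{thm}

Here six factors are necessary (Example \ref{e-six}), so the two theorems cannot be merged. One can always take $|Z|\le |P|$. This turns the commutator lemma into a characterization of the subgroups that have a confining set of a given size (Corollary \ref{c-count}).

\subsection*{URSs of groups of homeomorphisms.}
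The commutator lemma of \cite{LBMB} describes a member $H$ of a URS on some open set, which may be a small part of the support of $H$. Theorem \ref{t-local} leads to a description on the whole support.

\begin{thm}\label{t-urs}
Let $G$ be a countable group of homeomorphisms of a Polish space $X$, and let $\cH$ be a URS of $G$. Then for all $H$ in a comeagre subset of $\cH$, every locally moved point that is not fixed by $H$ has a neighbourhood $U$ such that $\rist_G(U)'\le H$.
\end{thm}

If $G$ is micro-supported then locally moved points are dense, so these open sets fill a dense part of the support of $H$. If all points are locally moved, they cover the complement of the fixed point set $\fix(H)$. In that case the theorem is the topological counterpart of a result of Zheng on invariant random subgroups \cite[Theorem 1.2(ii)]{Zheng}. Descriptions of this kind were known for particular families, such as Thompson's groups \cite{LBMB18}, alternating full groups \cite{MB} and weakly branch groups \cite[\S5]{LBMB}. For weakly branch groups the conclusion holds for every $H\in\cH$. In general it does not (Example \ref{e-generic}).

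\subsection*{Growth of actions.}
Let $S$ be a finite generating set of $G$, and let $B_S(n)$ be the ball of radius $n$ in the word metric. The \textbf{growth} of a $G$-set $\Omega$ is $\vol_{G,S,\Omega}(n)=\max_{\omega\in\Omega}|B_S(n)\omega|$.

\begin{thm}\label{t-growth}
Let $G=\langle S\rangle$ be a finitely generated micro-supported group of homeomorphisms of a non-empty Hausdorff space $X$. Then every faithful $G$-set $\Omega$ satisfies
\[ \vol_{G,S,\Omega}(n)\ge \vol_{G,S,X}(n)\qquad\text{for all } n. \]
\end{thm}

Lower bounds of this kind, up to multiplicative constants, were proved for alternating full groups in \cite[\S8]{MB} and for branch groups in \cite[Theorem 1.2]{LBMB}. The proof for branch groups uses that the derived subgroups of rigid vertex stabilizers are finitely generated. The uniformity in Theorem \ref{t-local} replaces this assumption. In particular Theorem \ref{t-growth} covers all finitely generated weakly branch groups.

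\subsection*{About the proof.}
As in \cite{LBMB18,LBMB}, we conjugate the elements of $P$ by elements of rigid stabilizers and multiply the results. Those papers then apply B.\,H.~Neumann's covering lemma to subgroups generated in this way. We look instead for the four conjugators of the classical identity inside a set of positive density. We find them by an energy argument inspired by Bogolyubov's lemma \cite{Bog} and by the $U^2$ norm of Gowers \cite{Gow}, combined with an identity in a group ring.

\subsection*{Organization.}
Section \ref{s-prelim} contains the group ring identity and some facts about measures on quadruples. In Section \ref{s-lemma} we prove the commutator lemma for actions on sets. Section \ref{s-homeo} deduces Theorems \ref{t-four} and \ref{t-local} and shows that the constants are optimal. Theorems \ref{t-urs} and \ref{t-growth} are proved in Sections \ref{s-urs} and \ref{s-growth}, which are independent of each other.

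\section{Preliminaries}\label{s-prelim}

\subsection{Notation}
Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$. We use the notation $\rist_G$ and $\com_G$ for any group $G$ of permutations of a set $\Omega$. Rigid stabilizers of disjoint sets commute. A permutation $\sigma$ \textbf{displaces} a set $W$ if $\sigma(W)\cap W=\varnothing$.

Let $A\subset\Sym(\Omega)$ and $R\le \Sym(\Omega)$. A finite set $P$ of non-trivial permutations is \textbf{confining for $(A,R)$} if for every $g\in R$ there is $f\in P$ with $gfg^{-1}\in A$.

\subsection{Squares in groups}
A \textbf{square} in a group $\Gamma$ is a quadruple $Q=(h,uh,vh,vuh)$ with $h,u,v\in\Gamma$. It is \textbf{flat} if $u$ and $v$ commute. A quadruple in a direct product is a square if and only if each of its coordinates is a square. We set
\[ \partial Q=h-uh-vh+vuh=(v-1)(u-1)h\in\Z\Gamma. \]
Throughout the article we denote by $\Pi$ and $Q_0$ the following group and square:
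\[ \Pi=\langle a,b,t \mid [b,tat^{-1}]=[b,t^{-1}at]=1\rangle,\qquad Q_0=(1,a,b,ba). \]
The next computation is related to the fact that solutions of Jensen's functional equation on a group factor through a nilpotent quotient of class two \cite{Ste}.

\begin{lem}\label{l-ring}
In $\Z\Pi$, the element $\partial Q_0$ is an integer combination of elements $\partial Q$ with $Q$ a flat square.
\end{lem}

\begin{proof}
Left and right translates of flat squares are flat squares, so these combinations form a two-sided ideal $J$. We compute in $\Z\Pi/J$, and write $\tilde x=x-1$ for $x\in\Pi$. Thus $\tilde y\tilde x=0$ whenever $x$ and $y$ commute. In particular $\tilde x^2=0$, so that $x^{-1}=1-\tilde x$. For arbitrary $x,y\in \Pi$, the equality $(xy)^{-1}=y^{-1}x^{-1}$ becomes
\[ 1-\tilde x-\tilde y-\tilde x\tilde y=1-\tilde x-\tilde y+\tilde y\tilde x, \]
whence $\tilde x\tilde y=-\tilde y\tilde x$. It follows that
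\[ t^{\pm1}at^{\mp1}-1=(1\pm\tilde t)\,\tilde a\,(1\mp\tilde t)=\tilde a\pm2\tilde t\tilde a. \]
The two relations of $\Pi$ now give $\tilde b(\tilde a\pm2\tilde t\tilde a)=0$. Adding them, we get $2\tilde b\tilde a=0$. Therefore
\[ \tilde b\tilde a=-2\tilde b\tilde t\tilde a=\tilde t\,(2\tilde b\tilde a)=0, \]
which says that $\partial Q_0\in J$.
\end{proof}

\subsection{Measures of positive type}
Let $S$ be a finite set. We say that a probability measure $\nu$ on $S^4$ is \textbf{of positive type} if there is a finite family of functions $g_\theta\colon S\to\C$ such that
\begin{equation}\label{e-postype}
\nu(s_1,s_2,s_3,s_4)=\sum_\theta g_\theta(s_1)\,\overline{g_\theta(s_2)}\,\overline{g_\theta(s_3)}\,g_\theta(s_4).
\end{equation}
For $Y\subset S$ we write $g_\theta(Y)=\sum_{s\in Y}g_\theta(s)$. Then \eqref{e-postype} also holds with four subsets of $S$ in place of four points.

\begin{lem}\label{l-postype}
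The following hold.
\begin{enumerate}[label=\roman*)]
\item Probability measures supported on the diagonal of $S^4$ are of positive type. Positive type is preserved by convex combinations, by products, and by images under maps $S\to S'$ applied to all four entries.
\item If $\nu$ is of positive type, its four marginals are equal to one measure $\mu$, and $\nu(Y^4)\ge\mu(Y)^4$ for all $Y\subset S$.
\item Let $S$ be a finite subset of a group and let $Q\in S^4$ be a flat square. There is a measure of positive type on $S^4$ that is supported on flat squares and gives positive mass to $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
i) For a diagonal measure, use multiples of indicator functions of points. For the three operations, respectively rescale and concatenate the families $(g_\theta)$, take their tensor products, and sum the functions over fibres.

ii) By \eqref{e-postype}, $\nu$ is invariant under the exchange of entries $1$ and $4$, and under that of entries $2$ and $3$. Being real, it is also invariant under the exchange of $(s_1,s_4)$ with $(s_2,s_3)$. So the marginals agree. By H\"older's inequality,
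\[ \mu(Y)=\nu(Y\times S^3)\le\Big(\sum_\theta|g_\theta(Y)|^4\Big)^{1/4}\Big(\sum_\theta|g_\theta(S)|^4\Big)^{3/4}=\nu(Y^4)^{1/4}. \]

iii) Let $\nu_0$ be the uniform measure on the six solutions of $k_1+k_4=k_2+k_3$ in $\{0,1\}^4$. It is of positive type: take $g_\theta(k)=18^{-1/4}e^{2\pi i\theta k/3}$ for $\theta=0,1,2$. If $Q=(h,uh,vh,vuh)$, then the image of $\nu_0\otimes\nu_0$ under $(k,l)\mapsto v^lu^kh$ has the required properties, because $u$ and $v$ commute.
\end{proof}

\section{Commutator lemma for confined subsets}\label{s-lemma}

In this section $G$ is a group of permutations of a set $\Omega$. For permutations $\sigma,\gamma$ we write $\sigma_\gamma=\gamma\sigma\gamma^{-1}$.

\subsection{The case of a conjugacy class}
The first identity below is the classical one. The second uses the same four conjugates in another order.

\begin{lem}\label{l-identities}
Suppose that $\sigma\in\Sym(\Omega)$ displaces $W$, and let $(h,uh,vh,vuh)$ be a square in $\rist_G(W)$. Then
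\begin{align}
\sigma_{uh}\,\sigma_h^{-1}\,\sigma_{vh}\,\sigma_{vuh}^{-1}&=[u,v],\label{e-id1}\\
\sigma_{vuh}\,\sigma_{uh}^{-1}\,\sigma_{h}\,\sigma_{vh}^{-1}&=\sigma\big(h^{-1}[u^{-1},v^{-1}]h\big)\sigma^{-1}.\label{e-id2}
\end{align}
\end{lem}

\begin{proof}
The groups $\rist_G(W)$ and $\sigma\rist_G(W)\sigma^{-1}$ commute. Hence for all $\gamma_1,\dots,\gamma_4\in\rist_G(W)$,
\[ \sigma_{\gamma_1}\sigma_{\gamma_2}^{-1}\sigma_{\gamma_3}\sigma_{\gamma_4}^{-1}=(\gamma_1\gamma_2^{-1}\gamma_3\gamma_4^{-1})\cdot\sigma(\gamma_1^{-1}\gamma_2\gamma_3^{-1}\gamma_4)\sigma^{-1}. \]
Both identities follow by substitution.
\end{proof}

\subsection{A density result}
For $1\le j\le N$, a \textbf{$j$-square} in $\Pi^N$ is a square whose $j$th coordinate is $Q_0$ and whose other coordinates are flat. For such a square $(h,uh,vh,vuh)$, the elements $[u,v]$ and $h^{-1}[u^{-1},v^{-1}]h$ are trivial outside the $j$th coordinate. In that coordinate they equal $[a,b]$ and $[a^{-1},b^{-1}]$ respectively.

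\begin{prop}\label{p-density}
There are a finitely supported probability measure $\mu$ on $\Pi$ and a constant $\kappa\ge1$ with the following property. Let $N\ge1$, $\delta>0$, and let $Y\subset\Pi^N$ satisfy $\mu^{\otimes N}(Y)\ge\delta$. Then for all but at most $\kappa\delta^{-4}$ indices $j$, there is a $j$-square with its four entries in $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{l-ring}, $\partial Q_0$ is an integer combination of the $\partial Q$ for $Q$ in some finite set $\cQ$ of flat squares. Let $S$ be the set of entries of $Q_0$ and of the squares in $\cQ$. Add to $\cQ$ the flat squares $(1,s,1,s)$ for $s\in S$. Averaging the measures of Lemma \ref{l-postype} iii), we obtain a measure $\nu$ of positive type on $S^4$ that is supported on flat squares and gives positive mass to each member of $\cQ$. Let $\mu$ be its marginal. The support of $\mu$ is $S$.

\smallskip
\emph{Step 1: an inequality in one coordinate.} For $\varphi\colon S\to\C$ and $Q=(s_1,\dots,s_4)\in S^4$, set
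\begin{gather*}
\varphi[Q]=\operatorname{Re}\big(\varphi(s_1)\overline{\varphi(s_2)}\,\overline{\varphi(s_3)}\varphi(s_4)\big),\\
M(\varphi)=\sum_{s\in S}\mu(s)|\varphi(s)|^4,\qquad D(\varphi)=M(\varphi)-\sum_{Q\in S^4}\nu(Q)\varphi[Q].
\end{gather*}
Since all the marginals of $\nu$ equal $\mu$,
\[ D(\varphi)=\sum_{Q=(s_1,\dots,s_4)}\nu(Q)\Big(\frac14\sum_{i=1}^4|\varphi(s_i)|^4-\varphi[Q]\Big). \]
Each term is non-negative, by the inequality of arithmetic and geometric means.

Suppose that $D(\varphi)=0$ and $\varphi\neq0$. Then for every $(s_1,\dots,s_4)\in\cQ$ the four numbers $|\varphi(s_i)|$ are equal, and $\varphi(s_1)\overline{\varphi(s_2)}\,\overline{\varphi(s_3)}\varphi(s_4)$ is a non-negative real number. The squares $(1,s,1,s)$ show that $|\varphi|$ is a non-zero constant on $S$. Extend $\varphi/|\varphi|$ to a homomorphism from the free abelian group $\Z S$ to the unit circle. It is trivial on $\partial Q$ for all $Q\in\cQ$, hence on $\partial Q_0$. Therefore $\varphi[Q_0]=M(\varphi)$.

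It follows that $D$ does not vanish on the compact set $\{\varphi : M(\varphi)=1,\ \varphi[Q_0]\le\frac12\}$. So $(1-2\varphi[Q_0])/D(\varphi)$ is bounded on this set by some $\kappa\ge1$. By homogeneity,
\begin{equation}\label{e-onecoord}
2\varphi[Q_0]\ge M(\varphi)-\kappa D(\varphi)\qquad\text{for all }\varphi\colon S\to\C.
\end{equation}

\smallskip
\emph{Step 2: changing the coordinates one at a time.} We may assume that $Y\subset S^N$. Let $\Delta$ be the diagonal measure on $S^4$ with marginal $\mu$. Identify $(S^4)^N$ with $(S^N)^4$, and set
\[ e_j=\big(\nu^{\otimes j}\otimes\Delta^{\otimes(N-j)}\big)(Y^4),\qquad 0\le j\le N. \]
These product measures are of positive type with marginal $\mu^{\otimes N}$. Hence $\delta^4\le e_j\le1$ by Lemma \ref{l-postype}.

Fix $j\ge1$. On the coordinates other than $j$, consider the measure $\rho=\nu^{\otimes(j-1)}\otimes\Delta^{\otimes(N-j)}$. It is supported on flat squares and is of positive type. Let $(g_\theta)$ be as in \eqref{e-postype} for $\rho$. For $s\in S$, let $Y_s\subset S^{N-1}$ be the slice of $Y$ with $j$th coordinate $s$, and put $\varphi_\theta(s)=g_\theta(Y_s)$. Then
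\[ \rho(Y_{s_1}\times Y_{s_2}\times Y_{s_3}\times Y_{s_4})=\sum_\theta\varphi_\theta[Q]\qquad\text{for all }Q=(s_1,\dots,s_4)\in S^4. \]
Integrating this equality against $\Delta$ and against $\nu$, we find
\[ e_{j-1}=\sum_\theta M(\varphi_\theta),\qquad e_{j-1}-e_j=\sum_\theta D(\varphi_\theta)\ge0. \]
Summing \eqref{e-onecoord} over $\theta$ therefore gives
\[ 2\rho(Y_1\times Y_a\times Y_b\times Y_{ba})\ge\delta^4-\kappa(e_{j-1}-e_j). \]
If the left side is positive, there is a $j$-square with entries in $Y$. Otherwise $e_{j-1}-e_j\ge\delta^4/\kappa$. These differences are non-negative and their sum is at most $1$, so the second case occurs for at most $\kappa\delta^{-4}$ indices.
\end{proof}

From now on $\mu$ and $\kappa$ are fixed.

\subsection{The commutator lemma for actions on sets}

\begin{defin}\label{d-small}
A set $U$ is \textbf{$N$-small} in $W\subset\Omega$ if there is a set $V$ with $U\subset V\subset W$ such that:
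\begin{enumerate}[label=\roman*)]
\item some $\tau\in\rist_G(V)$ displaces $U$;
\item there are $s_1,\dots,s_N\in\rist_G(W)$ such that the sets $s_j(V)$ are pairwise disjoint.
\end{enumerate}
\end{defin}

In this situation, suppose that $a_j,b_j\in\rist_G(s_j(U))$ are given for each $j\le N$. The element $s_j\tau s_j^{-1}$ and its inverse displace $s_j(U)$. So $(a,b,t)\mapsto(a_j,b_j,s_j\tau s_j^{-1})$ defines a homomorphism $\Pi\to\rist_G(s_j(V))$. The images for distinct $j$ commute, and we obtain a homomorphism
\[ \Phi\colon\Pi^N\to\rist_G(W), \]
which we say is \textbf{associated} with the pairs $(a_j,b_j)$.

\begin{thm}[Commutator lemma for confined subsets]\label{t-abstract}
Let $W_1,\dots,W_n\subset\Omega$ be pairwise disjoint, and let $R$ be the group generated by the $\rist_G(W_i)$. Let $A\subset\Sym(\Omega)$, and let $P$ be a confining set for $(A,R)$ of cardinality $r$. Assume that each element of $P$ displaces at least one $W_i$, and that $U_i$ is $N$-small in $W_i$ for every $i$, where $N>\kappa r^5+r$. Then:
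\begin{enumerate}[label=\roman*)]
\item there are $i$ and $s\in\rist_G(W_i)$ such that $\com_G(s(U_i))\subset(AA^{-1})^2$;
\item there is $i$ such that $\com_G(U_i)\subset(A^{-1}A)^3$.
\end{enumerate}
\end{thm}

\begin{proof}
Both parts use the following fact.

\smallskip
\emph{Claim.} For each $i$, let $m_i$ be a finitely supported probability measure on $\rist_G(W_i)$. Then there are $i$ and a permutation $\sigma$ displacing $W_i$ such that $m_i(\{\gamma:\sigma_\gamma\in A\})\ge1/r$.

To see this, let $g=\gamma_1\cdots\gamma_n$, where the $\gamma_i$ are independent with laws $m_i$. Some $f\in P$ satisfies $gfg^{-1}\in A$ with probability at least $1/r$. Choose $i$ such that $f$ displaces $W_i$. We can fix the values of the $\gamma_l$, $l\ne i$, so that the conditional probability is still at least $1/r$. Let $g'$ be their product. Then $g=\gamma_ig'$ and $g'(W_i)=W_i$, so $\sigma=g'fg'^{-1}$ proves the claim.

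\smallskip
In each part we argue by contradiction, and construct a measure $m_i$ for every $i$. We omit the index $i$, and use the notation of Definition \ref{d-small}.

\smallskip
i) If the statement fails, we can choose $a_j,b_j\in\rist_G(s_j(U))$ with $[a_j,b_j]\notin(AA^{-1})^2$ for each $j\le N$. Let $\Phi$ be the associated homomorphism, and let $m=\Phi_*(\mu^{\otimes N})$.

Take the index and the permutation $\sigma$ given by the claim. The set $\{p\in\Pi^N:\sigma_{\Phi(p)}\in A\}$ has measure at least $1/r$. Since $N>\kappa r^4$, by Proposition \ref{p-density} it contains the entries of a $j$-square for some $j$. Applying \eqref{e-id1} to the image of this square under $\Phi$ gives $[a_j,b_j]\in(AA^{-1})^2$, a contradiction.

\smallskip
ii) If the statement fails, we can choose $x,y\in\rist_G(U)$ such that $c=[x^{-1},y^{-1}]$ is not in $(A^{-1}A)^3$. Let $\Phi$ be associated with the pairs $(s_jxs_j^{-1},s_jys_j^{-1})$. For $k\le N$, let $\Pi_k\simeq\Pi^{N-1}$ be the subgroup of $\Pi^N$ where the $k$th coordinate is trivial, and equip it with the measure $\mu_k=\mu^{\otimes(N-1)}$. Let $m$ be the law of $s_k^{-1}\Phi(p)$, where $k$ is uniform in $\{1,\dots,N\}$ and $p$ then has law $\mu_k$.

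Take the index and the permutation $\sigma$ given by the claim, and set
\[ Y_k=\{p\in\Pi_k : s_k^{-1}\sigma_{\Phi(p)}s_k\in A\}. \]
The average of the numbers $\mu_k(Y_k)$ is at least $1/r$. Hence $\mu_k(Y_k)\ge1/r$ for some $k$, and $Y_j$ is non-empty for at least $N/r>\kappa r^4+1$ indices $j$. By Proposition \ref{p-density}, there is $j\ne k$ such that $Y_j$ is non-empty and $Y_k$ contains the entries of a $j$-square. Put
\[ d=\sigma\,(s_jcs_j^{-1})\,\sigma^{-1}. \]
Applying \eqref{e-id2} to the image of this square gives $s_k^{-1}ds_k\in(AA^{-1})^2$. But $d$ is supported in $\sigma(W)$, so it commutes with $\rist_G(W)$. Thus $d\in(AA^{-1})^2$.

Now take $p\in Y_j$ and let $\gamma=s_j^{-1}\Phi(p)$, so that $\sigma_\gamma\in A$. The $j$th coordinate of $p$ is trivial, so $\Phi(p)$ fixes $s_j(V)$ pointwise and commutes with $s_jcs_j^{-1}$. Hence $\gamma^{-1}c\gamma=s_jcs_j^{-1}$, and
\[ \sigma_\gamma\, c\,\sigma_\gamma^{-1}=\gamma d\gamma^{-1}=d. \]
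Therefore $c\in A^{-1}(AA^{-1})^2A=(A^{-1}A)^3$, a contradiction.
\end{proof}

\section{Confined subsets of groups of homeomorphisms}\label{s-homeo}

In this section $G$ is a group of homeomorphisms of a Hausdorff space $X$.

\subsection{The proof of Theorems \ref{t-four} and \ref{t-local}}

\begin{lem}\label{l-small}
Let $W$ be an open neighbourhood of a point $z$. Assume that $z$ is locally moved or that $G$ is micro-supported. Then for every $N$ there is a non-empty open set $U$ that is $N$-small in $W$, and that contains $z$ if $z$ is locally moved. Moreover $\com_G(W)\ne\{1\}$.
\end{lem}

\begin{proof}
Set $V_0=W$. Given $V_n$, choose $\tau_n\in\rist_G(V_n)$ and a point moved by $\tau_n$, taking this point to be $z$ if $z$ is locally moved. Let $V_{n+1}\subset V_n$ be an open neighbourhood of the point that is displaced by $\tau_n$. The $2^n$ sets $\tau_0^{\epsilon_0}\cdots\tau_{n-1}^{\epsilon_{n-1}}(V_n)$, with $\epsilon_i\in\{0,1\}$, are pairwise disjoint. So $V=V_n$ and $U=V_{n+1}$ satisfy Definition \ref{d-small} once $2^n\ge N$. Finally $\tau_1$ and $\tau_0\tau_1\tau_0^{-1}$ are non-trivial and are supported in disjoint sets, so $[\tau_0,\tau_1]\ne1$.
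\end{proof}

\begin{thm}\label{t-homeo}
Let $P\subset G$ and $Z\subset X$ be finite sets such that each element of $P$ moves some point of $Z$. Assume that $G$ is micro-supported or that all points of $Z$ are locally moved. Let $O_z$ be an open neighbourhood of $z$ for each $z\in Z$, and let $R$ be the group generated by the $\rist_G(O_z)$.

Then there are non-empty open sets $U_z\subset O_z$, with $z\in U_z$ whenever $z$ is locally moved, such that the following hold for every $A\subset G$ such that $P$ is confining for $(A,R)$:
\begin{enumerate}[label=\roman*)]
\item $\com_G(s(U_z))\subset(AA^{-1})^2$ for some $z\in Z$ and $s\in G$;
\item $\com_G(U_z)\subset(A^{-1}A)^3$ for some $z\in Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $X$ is Hausdorff, the points of $Z$ have pairwise disjoint open neighbourhoods $W_z\subset O_z$ such that every element of $P$ that moves $z$ displaces $W_z$. Fix $N>\kappa|P|^5+|P|$. Choose $U_z$ to be $N$-small in $W_z$ by Lemma \ref{l-small}, and apply Theorem \ref{t-abstract}.
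\end{proof}

\begin{proof}[Proof of Theorems \ref{t-four} and \ref{t-local}]
Theorem \ref{t-local} follows from part ii), because $\com_G(U_z)$ generates $\rist_G(U_z)'$. If $G$ is micro-supported, Theorem \ref{t-four} follows from part i): take a confining set $P$, and form $Z$ by choosing a point moved by each element of $P$. If $G$ is not micro-supported, some non-empty open set $U$ has $\com_G(U)=\{1\}$, and Theorem \ref{t-four} holds because $A$ is non-empty.
\end{proof}

\subsection{First consequences}

\begin{cor}\label{c-count}
Suppose that $G$ is micro-supported, and let $H\le G$ and $r\ge1$. Then $H$ has a confining set with at most $r$ elements if and only if there are non-empty open sets $U_1,\dots,U_r$ such that every conjugate of $H$ contains one of the groups $\rist_G(U_i)'$.
\end{cor}

\begin{proof}
A confining set for $H$ is confining for all conjugates of $H$, so Theorem \ref{t-local} with $|Z|\le r$ provides the open sets. Conversely, choosing a non-trivial element in each $\rist_G(U_i)'$ gives a confining set. Such elements exist by Lemma \ref{l-small}.
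\end{proof}

\begin{cor}\label{c-metric}
Let $G$ act by isometries on a metric space $(M,d)$, and let $o\in M$ and $\varepsilon\ge0$. Suppose that there is a finite set $P\subset G\setminus\{1\}$ such that $\min_{f\in P}d(fp,p)\le\varepsilon$ for every $p$ in the orbit of $o$. Then there is a non-empty open set $U\subset X$ such that $d(co,o)\le4\varepsilon$ for all $c\in\com_G(U)$.
\end{cor}

\begin{proof}
The set $P$ is confining for the symmetric set $A=\{g:d(go,o)\le\varepsilon\}$. Apply Theorem \ref{t-four} and the triangle inequality.
\end{proof}

\subsection{Optimality of the constants}
All wreath products below are restricted.

\begin{example}[Four factors are needed in Theorem \ref{t-four}]\label{e-four}
Let $B$ be a micro-supported group of homeomorphisms of a non-empty Hausdorff space $X_0$. The group $G=B\wr\Z$ is micro-supported on $X_0\times\Z$. Let $A$ be the conjugacy class of the shift $(x,k)\mapsto(x,k+1)$. By Lemma \ref{l-small}, for every non-empty open set $U$ there is a non-trivial $c\in\com_G(U)$ supported in a single level $X_0\times\{k\}$.

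Suppose that $c$ is a product of at most three elements of $A\cup A^{-1}$. The projection to $\Z$ and the equality $AA^{-1}=A^{-1}A$ show that $c=\sigma^{-1}\sigma'$ with $\sigma,\sigma'\in A$. So $\sigma$ and $\sigma'$ agree outside one level. Every $\sigma\in A$ satisfies $\sigma^{2n}(x,-n)=(x,n)$ for all $x$ once $n$ is large. Hence its restriction to one level is determined by its restrictions to the others. Thus $\sigma=\sigma'$, contradicting $c\ne1$.
\end{example}

\begin{example}[Six factors are needed in Theorem \ref{t-local}]\label{e-six}
Let $F$ be the free group on $\alpha,\beta$, and let $X_0=F^{\mathbb N}$ be the space of infinite words over the discrete alphabet $F$. For a finite word $w$ and $p\in F$, let $e_{w,p}$ be the homeomorphism that multiplies the letter following the prefix $w$ by $p$ on the left, and fixes the words that do not begin with $w$. These maps generate a micro-supported group $B$, which decomposes as $B\wr F$ along the first letter. Each $g\in B$ multiplies the letter following $w$ by some $\lambda_w(g)\in F$, and $\lambda_w(gh)=\lambda_{h(w)}(g)\lambda_w(h)$. Fix $w$, and let $c=[e_{w,\alpha},e_{w,\beta}]$.

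We claim that if $u,v\in B$ and $[u,v]=c$, then $u$ and $v$ fix $w$. We argue by induction on the length of $w$, the empty word being fixed by all of $B$. If $w$ is non-empty, then $c$ lies in the base group of $B\wr F$ and has exactly one non-trivial coordinate. The images $\bar u,\bar v\in F$ commute, so they lie in a cyclic group. Suppose that they are not both trivial. Replacing $(u,v)$ by $(u,vu^{\pm1})$ or $(uv^{\pm1},v)$ preserves $[u,v]$. By Euclid's algorithm, and after possibly exchanging $u$ and $v$, we may assume that $\bar v=1\ne\bar u$ and $uvu^{-1}=c^{\pm1}v$. Let $\Sigma\subset F$ be the finite set of coordinates where $v$ is non-trivial. The sets $\Sigma$ and $\bar u\Sigma$ have the same size and their symmetric difference has at most one element, so they are equal. Since $\bar u$ has infinite order, $\Sigma$ is empty and $v=1$, which is absurd. Hence $u$ and $v$ lie in the base group. The claim follows by induction, applied to their coordinates at the first letter of $w$.

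Let $\chi=(\chi_1,\chi_2)\colon F\to(\Z/2)^2$ record the exponent sums modulo $2$. For $s\in B$ define
\[ \psi(s)=\chi_1(\lambda_w(s^{-1}))\,\chi_2(\lambda_w(s^{-1}))\in\Z/2. \]
Suppose that $[u,v]=c$. By the claim, $[\lambda_w(u),\lambda_w(v)]=[\alpha,\beta]$. Projecting to the Heisenberg group shows that the exponent sum vectors of $\lambda_w(u)$ and $\lambda_w(v)$ have determinant $1$. So their images under $\chi$ form a basis. Consequently, for any $h\in B$, the vector $\chi(\lambda_w(s^{-1}))$ takes all four values as $s$ runs over $h,uh,vh,vuh$. Hence
\begin{equation}\label{e-parity}
\psi(h)+\psi(uh)+\psi(vh)+\psi(vuh)=1.
\end{equation}

Now let $G=(B\wr\Z/2)\times B$ act on three disjoint copies of $X_0$, the generator $\tau$ of $\Z/2$ exchanging the first two. Let $\eta=\chi_1\circ\lambda_\varnothing$, a homomorphism from $B$ onto $\Z/2$. Let $P=\{(\tau,1),(\tau,e_{\varnothing,\alpha})\}$, let $Z$ consist of one point $z$ of the first copy, and let $O_z$ be that copy. Given any non-empty open set $U\subset O_z$, choose $w$ so that $U$ contains all words beginning with $w$. Then $c$, acting on the first copy, lies in $\com_G(U)$. The conjugates of $\tau$ are the involutions $(s,s^{-1})\tau$, so $P$ is confining for the symmetric set
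\[ A=\{((s,s^{-1})\tau,\,g) : s,g\in B,\ \eta(g)=\psi(s)\}. \]
The element $c$ is not a product of an odd number of elements of $A$. Since $A^2\subset A^4$, it remains to exclude $c\in A^4$. That would give $s_1,\dots,s_4\in B$ with
\[ s_1s_2^{-1}s_3s_4^{-1}=c,\qquad s_1^{-1}s_2s_3^{-1}s_4=1,\qquad \sum_i\psi(s_i)=0. \]
The first two equations say that $(s_2,s_1,s_3,s_4)=(h,uh,vh,vuh)$ with $[u,v]=c$, and then the third contradicts \eqref{e-parity}. So $c$ is not a product of at most five elements of $A\cup A^{-1}$.
\end{example}

\section{Applications I: structure of URSs}\label{s-urs}

Let $G$ be a countable group of homeomorphisms of a Polish space $X$, and fix a countable basis of open sets of $X$. The set $X_*$ of locally moved points is the intersection, over basic open sets $V$, of the $G_\delta$ sets
\[ (X\setminus V)\cup\big(X\setminus\fix(\rist_G(V))\big). \]
So $X_*$ is a $G_\delta$ set. If $G$ is micro-supported then each of these sets is dense, and hence so is $X_*$ by Baire's theorem.

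For $H\le G$, let $E(H)$ be the set of points of $X_*$ that have no neighbourhood $U$ with $\rist_G(U)'\le H$. We have $E(gHg^{-1})=g(E(H))$. It is enough to test basic open sets $U$, so $\{(H,x):x\in E(H)\}$ is a Borel subset of $\sub(G)\times X$.

\begin{proof}[Proof of Theorem \ref{t-urs}]
We must show that $E(H)\subset\fix(H)$ for comeagrely many $H\in\cH$. The group $G$ is countable, and open subsets of $X$ are countable unions of closed sets. So it suffices to fix $h\in G$ and a closed set $C$ containing no fixed point of $h$, and to prove that
\[ \cE=\{H\in\cH : h\in H \text{ and } E(H)\cap C\ne\varnothing\} \]
is meagre. This set is the projection of a Borel subset of the Polish space $\cH\times X$. It is thus analytic, and analytic sets have the Baire property \cite[Theorem 21.6]{Kec}.

Suppose that $\cE$ is not meagre. Then $\cO\setminus\cE$ is meagre for some non-empty open set $\cO\subset\cH$. Since $G$ is countable, we can choose $H\in\cH$ with no conjugate in $\cO\setminus\cE$. By minimality and compactness, there is a finite set $\Sigma\subset G$ such that every $K\in\cH$ satisfies $s^{-1}Ks\in\cO$ for some $s\in\Sigma$. Therefore, for every conjugate $K$ of $H$, there is $s\in\Sigma$ such that
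\begin{equation}\label{e-return}
shs^{-1}\in K\qquad\text{and}\qquad E(K)\cap s(C)\ne\varnothing.
\end{equation}
Let $\Sigma_0$ be the set of $s\in\Sigma$ such that $E(H)$ meets $s(C)$, and choose $z_s\in E(H)\cap s(C)$ for each $s\in\Sigma_0$. Put
\[ P=\{shs^{-1}:s\in\Sigma_0\},\qquad Z=\{z_s:s\in\Sigma_0\},\qquad O=X\setminus\bigcup_{s\in\Sigma\setminus\Sigma_0}s(C). \]
Then $shs^{-1}$ moves $z_s$, and $O$ is an open set containing $E(H)$, hence $Z$.

Let $g\in\rist_G(O)$ and $K=g^{-1}Hg$. Then $E(K)=g^{-1}(E(H))\subset O$, so any $s\in\Sigma$ satisfying \eqref{e-return} belongs to $\Sigma_0$. Thus $P$ is confining for $(H,\rist_G(O))$. The points of $Z$ are locally moved, so Theorem \ref{t-homeo} ii) applies with $O_z=O$. It gives a point $z\in Z$ and a neighbourhood $U_z$ of $z$ such that $\rist_G(U_z)'\le H$. This contradicts $Z\subset E(H)$.
\end{proof}

The theorem cannot be extended to all members of $\cH$. The following example uses a Toeplitz sequence, and is in the spirit of the URSs of wreath products constructed in \cite{GW}.

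\begin{example}\label{e-generic}
Let $B$ be the first Grigorchuk group, acting on the boundary $\partial T$ of the binary tree, and let $h\in B$ be an involution. The finitely generated group $G=B\wr\Z$ acts minimally on $\partial T\times\Z$, and all points are locally moved. Let $L_n\le B$ be the finite index subgroup generated by $h$ and the stabilizer of the $n$th level. These subgroups decrease to $L_\infty=\langle h\rangle$. Let $\val$ be the $2$-adic valuation, and set
\[ H=\bigoplus_{k\in\Z}L_{\val(k)}. \]

We check that the orbit closure of $H$ is minimal. Let $K$ belong to it. The $2$-adic integers are compact and each $L_n$ with $n<\infty$ has finitely many conjugates. So $K=\bigoplus_kK_k$, and there is a $2$-adic integer $\zeta$ such that $K_k$ is conjugate to $L_{\val(k-\zeta)}$ for all $k\ne\zeta$. Given $n$, we conjugate by a power of the shift to arrange that $\val(\zeta)=n$. We then conjugate by an element of the base group to arrange that $K_0=L_n$ and $K_k=L_{\val(k)}$ for $0<|k|<2^n$. These conjugates of $K$ tend to $H$ as $n\to\infty$.

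Thus $H$ belongs to a URS, and it moves points of $\partial T\times\{0\}$. But $H\cap\rist_G(\partial T\times\{0\})$ has order two. On the other hand, by Lemma \ref{l-small}, $\rist_G(U)'$ contains two non-trivial elements with disjoint supports for every non-empty open set $U$. So $H$ contains no $\rist_G(U)'$ with $U$ an open set meeting $\partial T\times\{0\}$.
\end{example}

\section{Applications II: growth of actions}\label{s-growth}

Here we use Theorem \ref{t-local} with $Z$ reduced to one point. In that case a single open set serves for all subgroups with a given confining set.

\begin{prop}\label{p-separate}
Let $G$ be a micro-supported group of homeomorphisms of a Hausdorff space $X$, and let $\Omega$ be a faithful $G$-set. Let $x\in X$, and let $g_1,\dots,g_k\in G$ be such that the points $g_i(x)$ are pairwise distinct. Then there is $\omega\in\Omega$ such that the points $g_i\omega$ are pairwise distinct.
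\end{prop}

\begin{proof}
Every element of $P=\{g_i^{-1}g_j:i\ne j\}$ moves $x$. If the conclusion fails, $P$ meets the stabilizer of every point of $\Omega$. The family of stabilizers is invariant under conjugation, so $P$ is confining for each of them. By Theorem \ref{t-local} with $Z=\{x\}$, there is a non-empty open set $U$ such that every stabilizer contains $\rist_G(U)'$. This group is non-trivial by Lemma \ref{l-small}, contradicting faithfulness.
\end{proof}

In the terminology of \cite{LBMBsolv}, the proposition says that a subset of $G$ is non-foldable as soon as some orbit map $g\mapsto g(x)$ is injective on it.

\begin{proof}[Proof of Theorem \ref{t-growth}]
Let $k=\vol_{G,S,X}(n)$. Choose $x\in X$ and $g_1,\dots,g_k\in B_S(n)$ such that the points $g_i(x)$ are pairwise distinct. The point $\omega$ given by Proposition \ref{p-separate} satisfies $|B_S(n)\omega|\ge k$.
\end{proof}

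\end{document}
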